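\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\cyc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newenvironment{proof}[1][Proof]{\begin{trivlist}\item{\bf #1.}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

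\title{Denominators of cluster variables and oriented cycles \\ (arbitrary quivers)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In type $A_n$, the denominator of a cluster variable, written in any
  cluster, is given by the dimension vector of a module. We determine the
  exact range of this ``denominator theorem''. For any quiver and any
  non-initial cluster variable, it holds at a vertex $i$ if and only if the
  oriented cycles at $i$ act as zero on the module. For every acyclic
  cluster algebra, tame or wild, and every cluster, the exponent is the
  number of Jordan blocks of a general combination of these cycles. We also
  give a criterion in the skew-symmetrizable case. Finally, we show that the
  denominator conjecture of Fomin and Zelevinsky fails for unpunctured
  surfaces.
\end{abstract}

\setcounter{section}{-1}

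\section{Introduction}

In a cluster algebra \cite{FZ1}, every cluster variable $w$ is a Laurent
polynomial in the elements $u_1,\ldots,u_n$ of any cluster $C$. Let $d_i(w)$
be the exponent of $u_i$ in its denominator. P.~Caldero, F.~Chapoton and
R.~Schiffler \cite{CCS} attached to each cluster of type $A_n$ a quiver with
relations, and to each $w\notin C$ an indecomposable module $M$. Their
denominator theorem says that $d_i(w)$ is the multiplicity $n_i(M)$ of the
$i$-th simple module in $M$.

The module $M$ has since been constructed for every quiver $Q$ without loops
or $2$-cycles \cite{DWZ1,DWZ2}. One always has $0\le d_i(w)\le n_i(M)$
\cite{CL,FK,DWZ2}. The equality $d_i(w)=n_i(M)$ is the skew-symmetric case of
\cite[Conjecture 7.17]{FZ4}. It holds in Dynkin type \cite{CCS2} and when $Q$
is acyclic \cite{CK}, but not in general. Its failure has been studied in two
families. When $Q$ is mutation equivalent to an acyclic quiver, A.~Buan,
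B.~Marsh and I.~Reiten \cite{BMR} showed that equality for all $w$ forces the
indecomposable projectives to have trivial endomorphism rings. They proved the
converse in the tame case, where the denominators were then computed in
\cite{BM}. For surfaces, the denominators are computed in \cite{FST}, and
T.~Yurikusa \cite{Yur1} found all triangulations for which the equality holds.
For general $Q$, the number $d_i(w)$ can be read from the edges of a Newton
polytope \cite{LP} or from a general presentation \cite{Fei}, but we know of
no earlier criterion for the equality in terms of the relations satisfied by
$M$.

Our main result, Theorem \ref{main}, is such a criterion, with no hypothesis
on $Q$. We bound $d_i(w)$ from both sides by the action on $M$ of the oriented
cycles at $i$. It follows that $d_i(w)=n_i(M)$ exactly when these cycles act
as zero. This contains the denominator formulas of \cite{CCS,CCS2,CK}. It also
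extends the criterion of \cite{BMR} to the wild case, and further to every
quiver with a reddening sequence.

The upper bound is the number of Jordan blocks of a general linear combination
of cycles at $i$, and it is natural to ask whether it is always attained.
Theorem \ref{acyclic} shows that it is attained for every cluster of every
acyclic cluster algebra, which extends the work of \cite{BM} to the wild case.
It is not attained in general (Proposition \ref{notched}). So for an arbitrary
quiver we obtain bounds and an exact criterion, but no closed formula. Theorem
\ref{symmetrizable} gives a criterion for all skew-symmetrizable matrices,
where the equality was known in finite type and in rank two \cite{Gyo}.

In type $A_n$, the results of \cite{CCS} also show that a cluster variable is
determined by its denominator. Fomin and Zelevinsky conjectured this for all
cluster monomials in all types \cite[Conjecture 7.6]{FZ4}. The conjecture is
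true in finite type and for many triangulations of surfaces, see
\cite{FG,Yur2}. J.~Fei found a counterexample whose Jacobian algebra is wild,
as reported in \cite{FG}. Theorem \ref{surface} shows that the conjecture
already fails for surfaces without punctures, even for cluster variables.

\section{Cycles acting on a module}\label{sectioncycles}

Let $Q$ be a finite quiver without loops or $2$-cycles, with vertices
$1,\ldots,n$. Let $b_{ij}$ be the number of arrows $j\to i$ minus the number
of arrows $i\to j$. We consider the cluster algebra with initial cluster
$C=\{u_1,\ldots,u_n\}$ and exchange matrix $(b_{ij})$. A cluster variable is
written
\[
  w=\frac{P(u_1,\ldots,u_n)}{\prod_i u_i^{d_i(w)}},
\]
with $P$ a polynomial divisible by no $u_i$. The integers $d_i(w)$ do not
depend on the choice of coefficients \cite[(7.7)]{FZ4}.

Fix a non-degenerate potential $W$ on $Q$ over $\CC$; one exists by
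\cite{DWZ1}. Let $J$ be its completed Jacobian algebra, which may have
infinite dimension. A \textit{module} is a finite dimensional nilpotent
representation of $Q$ killed by the cyclic derivatives of $W$. The simple
module at $i$ is denoted by $S_i$. For each cluster variable $w\notin C$, let
$M(w)$ be the module constructed in \cite{DWZ2}. In type $A_n$, it is the
module of \cite{CCS}.

A \textit{cycle at} $i$ is an oriented path of positive length from $i$ to
$i$. We put $\Lambda_i=1_iJ1_i$, where $1_i$ is the trivial path. Thus
$\Lambda_i=\CC$ means that all cycles at $i$ vanish in $J$.

\begin{definition}
  For a module $M$, let $\cyc_i(M)\subseteq\End_\CC(M_i)$ be the span of the
  operators given by the cycles at $i$. We put $n_i(M)=\dim M_i$ and
  \[
    s_i(M)=\dim\bigcap_{c}\ker c,\quad
    t_i(M)=\dim \Big(M_i\Big/\sum_{c}\im c\Big),\quad
    \kappa_i(M)=\min_{c}\,\dim\ker c,
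  \]
  where $c$ runs over $\cyc_i(M)$.
\end{definition}

The numbers $s_i$ and $t_i$ are the dimensions of the socle and of the top of
the $\Lambda_i$-module $M_i$. The elements of $\cyc_i(M)$ are nilpotent, and
$\kappa_i$ is the number of Jordan blocks of a general one.

\begin{theorem}\label{main}
  Let $w\notin C$ be a cluster variable and let $M=M(w)$. For every vertex
  $i$,
  \[
    \max\big(s_i(M),t_i(M)\big)\ \le\ d_i(w)\ \le\ \kappa_i(M).
  \]
  In particular:
  \begin{itemize}
  \item[\textup{(i)}] $d_i(w)=n_i(M)$ if and only if every cycle at $i$ acts
    as zero on $M_i$.
  \item[\textup{(ii)}] If $\cyc_i(M)$ is spanned by the positive powers of one
    operator $c$, then $d_i(w)=\dim\ker c$.
  \end{itemize}
\end{theorem}

Let $\eps_1,\ldots,\eps_n$ be the standard basis of $\ZZ^n$. The $g$-vector of
a cluster variable is recalled in \S\ref{subsectionadapted}.

\begin{corollary}\label{global}
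  If $\Lambda_i=\CC$, then $d_i(w)=n_i(M(w))$ for all $w\notin C$. The
  converse holds whenever some cluster variable has $g$-vector $-\eps_i$.
\end{corollary}

\begin{remark}\upshape
  In type $A_n$, every cycle contains two consecutive arrows of a triangle,
  so $\Lambda_i=\CC$ and we recover the formula of \cite{CCS}. Variables with
  $g$-vectors $-\eps_1,\ldots,-\eps_n$ exist when $Q$ has a reddening
  sequence, for instance when $Q$ is mutation equivalent to an acyclic quiver
  \cite{Mul}. The once-punctured torus shows that the converse needs some
  hypothesis \cite{Yur1}.
\end{remark}

\begin{remark}\upshape
  For the quiver of a Postnikov diagram of a Grassmannian, the usual potential
  is non-degenerate \cite{CZ}, and every cycle at $i$ is equal in $J$ to a
  power of the boundary of one face \cite{BKM}. So Theorem \ref{main}(ii)
  gives the denominators of all cluster variables of any Grassmannian with
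  respect to any cluster of Pl\"ucker coordinates. Type $A_n$ is the case of
  planes in $\CC^{n+3}$.
\end{remark}

\section{Bounds for the denominators}

\subsection{Adapted clusters}\label{subsectionadapted}

In this subsection, $(b_{ij})$ may be any skew-symmetrizable matrix. With
principal coefficients $y_1,\ldots,y_n$ at $C$, a cluster monomial has the
form
\begin{equation}\label{separation}
  w=u_1^{g_1}\cdots u_n^{g_n}\,F_w(\hat y_1,\ldots,\hat y_n),
  \qquad \hat y_j=y_j\prod_k u_k^{b_{kj}},
\end{equation}
see \cite[Corollary 6.3]{FZ4}. Here $g=g(w)$ is the $g$-vector, and the
polynomial $F_w$ has constant term $1$ and nonnegative coefficients
\cite{GHKK}. In particular
\begin{equation}\label{dg}
  d_i(w)\ge -g_i(w).
\end{equation}
Let $f_i(w)$ be the degree of $F_w$ in its $i$-th variable. We call two
clusters \textit{$i$-equivalent} if they are related by a sequence of
mutations at vertices other than $i$. We need the following known facts.

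\begin{proposition}\label{known}
  Let $w$ be a cluster variable.
  \begin{itemize}
  \item[\textup{1.}] The numbers $d_i(w)$ and $f_i(w)$ do not change when $C$
    is replaced by an $i$-equivalent cluster.
  \item[\textup{2.}] If $w\ne u_i$, then $d_i(w)\ge0$.
  \item[\textup{3.}] When $C$ is mutated at $k$, the $g$-vector of a cluster
    monomial changes by $g'_k=-g_k$ and
    $g'_j=g_j+\max(b_{jk},0)\,g_k-b_{jk}\min(g_k,0)$ for $j\ne k$.
  \item[\textup{4.}] There are a cluster $C'$, $i$-equivalent to $C$, and a
    monomial $m$ in $C'\setminus\{u_i\}$ such that $g_j(m)=g_j(w)$ for all
    $j\ne i$, the $g$-vectors being taken with respect to $C$.
  \end{itemize}
\end{proposition}
\begin{proof}
  For $d_i$, assertion 1 goes back to \cite[\S3]{CCS}, see
  \cite[Proposition 2.5]{RS}; for $f_i$ see \cite{FGy}. Assertion 3 is
  \cite[Conjecture 7.12]{FZ4}, proved by \cite{NZ} together with \cite{GHKK}.
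  Assertions 2 and 4 are the positivity theorem and the ``enough $g$-pairs''
  property of \cite{CL}.
\end{proof}

We say that a cluster is \textit{adapted} to $(w,i)$ if, with respect to it,
$g_j(w)\ge0$ for all $j\ne i$. The passage to such a cluster is the idea by
which Cao and Li prove assertion 2.

\begin{lemma}\label{adapted}
  Some cluster $i$-equivalent to $C$ is adapted to $(w,i)$.
\end{lemma}
\begin{proof}
  Take $C'$ and $m$ as in assertion 4. For $k\ne i$, the rule in assertion 3
  computes $(g'_j)_{j\ne i}$ from $(g_j)_{j\ne i}$ alone. Hence
  $g_j(w)=g_j(m)$ for $j\ne i$ also with respect to $C'$. There $g(m)$ is the
  vector of exponents of $m$, which is nonnegative.
\end{proof}

\subsection{Modules and mutations}

We return to the setting of \S\ref{sectioncycles}. For a module $M$ and a
vertex $j$, let $M_\inc$ be the direct sum of the spaces at the sources of the
arrows ending at $j$. Let $M_\out$ be the direct sum of the spaces at the
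targets of the arrows starting at $j$. There are linear maps
\[
  M_\inc\xrightarrow{\ \alpha_j\ }M_j\xrightarrow{\ \beta_j\ }M_\out
  \xrightarrow{\ \gamma_j\ }M_\inc,
  \qquad \gamma_j\beta_j=0,\quad \alpha_j\gamma_j=0 .
\]
The first two are given by the arrows, and the components of $\gamma_j$ are
the second derivatives $\partial_{ba}W$. Note that $\ker\beta_j=\Hom(S_j,M)$.
The next statement is taken from \cite[Theorem 5.1 and \S\S7--9]{DWZ2}.

\begin{proposition}\label{dwz}
  Let $w\notin C$ and $M=M(w)$.
  \begin{itemize}
  \item[\textup{1.}] $F_w=\sum_e\chi(\Gr_e(M))\,y^e$, where $\Gr_e(M)$ is the
    variety of submodules with dimension vector $e$.
  \item[\textup{2.}] $g_j(w)=\dim\ker\gamma_j-\dim M_j$ and
    $\dim\ker\beta_j=\max(-g_j(w),0)$.
  \item[\textup{3.}] For the cluster and the potential mutated at $k$, the
    module of $w$ is the mutation of $M$ at $k$. It is zero if $w$ lies in the
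    new cluster.
  \item[\textup{4.}] For the opposite quiver with potential, the module of $w$
    is the dual of $M$.
  \end{itemize}
\end{proposition}

In assertion 4, we use that $Q$ and its opposite have the same
coefficient-free cluster variables.

\begin{lemma}\label{invariance}
  Up to isomorphism, the pair $(M_i,\cyc_i(M))$ is unchanged by mutation at a
  vertex $k\ne i$.
\end{lemma}
\begin{proof}
  Mutation has two steps \cite{DWZ1}. The first keeps the spaces $M_j$ for
  $j\ne k$, and the arrows not incident to $k$. It replaces each arrow $a$
  incident to $k$ by an opposite arrow $a^\star$. For each path $ba$ with
  middle vertex $k$, it adds an arrow $[ba]$ which acts as $ba$. By the new
  relations, $a^\star b^\star$ acts as $-\partial_{ba}W$, a combination of
  paths of positive length in $Q$.

  A new cycle at $i$ is a product of kept arrows, arrows $[ba]$ and paths
  $a^\star b^\star$, so it acts by an element of $\cyc_i(M)$. An old cycle at
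  $i$ is a product of kept arrows and paths $ba$, so it acts as a new cycle.
  Thus the first step preserves $\cyc_i(M)$.

  The second step applies a continuous automorphism of the completed path
  algebra which fixes the trivial paths and preserves the ideal generated by
  the arrows. It then deletes arrows which act as zero. Neither operation
  changes $\cyc_i(M)$.
\end{proof}

\subsection{The two inequalities}

Throughout this subsection, $w\notin C$ and $M=M(w)$. The first lemma refines
\cite[Corollary 5.5]{DWZ2}, which is the case $c=0$.

\begin{lemma}\label{upper}
  For every $c\in\cyc_i(M)$, we have $d_i(w)\le\dim\ker c$.
\end{lemma}
\begin{proof}
  We work at the vertex $i$ and drop the index from $\alpha,\beta,\gamma$. By
  (\ref{separation}) and Proposition \ref{dwz}, every term of $w$ comes from a
  submodule $L$ of $M$, and the exponent of $u_i^{-1}$ in that term is
  \[
    m(L)=\dim M_i-\dim\ker\gamma+\dim L_\out-\dim L_\inc .
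  \]
  Put $U=\beta^{-1}(L_\out)$, $V=\alpha(L_\inc)$ and
  $r=\dim(L_\out\cap\ker\gamma)$. Since $\gamma$ maps $L_\out$ into
  $L_\inc\cap\ker\alpha$, we have
  \[
    \dim L_\out-r\le\dim L_\inc-\dim V .
  \]
  Since $\beta$ embeds $M_i/U$ in $\ker\gamma/(L_\out\cap\ker\gamma)$, we have
  \[
    \dim M_i-\dim U\le\dim\ker\gamma-r .
  \]
  Adding these gives $m(L)\le\dim U-\dim V$.

  The first arrow of a cycle at $i$ sends $U$ into $L$, the intermediate
  arrows preserve $L$, and the last one sends $L$ into $V$. Hence
  $c(U)\subseteq V$, and $\dim U-\dim V\le\dim\ker c$.
\end{proof}

\begin{lemma}\label{lower}
  We have $d_i(w)\ge s_i(M)$ and $d_i(w)\ge t_i(M)$.
\end{lemma}
\begin{proof}
  Duality exchanges $s_i$ and $t_i$, so by Proposition \ref{dwz}(4) we only
  need the first inequality. If $M_i=0$, it is Proposition \ref{known}(2).
  Suppose $M_i\ne0$. Then $s_i(M)\ge1$, because $M$ is nilpotent.

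  By Lemma \ref{invariance}, the module of $w$ is nonzero in every cluster
  $i$-equivalent to $C$, so none of these clusters contains $w$. By the same
  lemma and Proposition \ref{known}(1), both sides of the inequality are the
  same in all of them. By Lemma \ref{adapted}, we may therefore assume that
  $C$ is adapted to $(w,i)$. Proposition \ref{dwz}(2) then gives
  $\Hom(S_j,M)=0$ for all $j\ne i$.

  Let $x\in M_i$ be killed by all cycles at $i$. The images of $x$ under the
  paths of positive length span a submodule $R$ with $R_i=0$. A simple
  submodule of $R$ would be an $S_j$ with $j\ne i$. Hence $R=0$, that is,
  $x\in\ker\beta_i$. We obtain
  \[
    1\le s_i(M)\le\dim\ker\beta_i=\max(-g_i(w),0).
  \]
  So $s_i(M)\le-g_i(w)$, and we conclude by (\ref{dg}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  The inequalities are Lemmas \ref{upper} and \ref{lower}. If $\cyc_i(M)=0$,
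  both bounds equal $n_i(M)$; otherwise $\kappa_i(M)<n_i(M)$. This proves (i).
  In case (ii), we have $\kappa_i(M)\le\dim\ker c=s_i(M)$.
\end{proof}

\subsection{Injective modules}

\begin{lemma}\label{injective}
  Suppose that $g(w)=-\eps_i$, and let $M=M(w)$. Then $\Lambda_i$ has finite
  dimension and $M_i$ is the dual of $\Lambda_i$. In particular, $\Lambda_i$
  acts faithfully on $M_i$.
\end{lemma}
\begin{proof}
  By Proposition \ref{dwz}(2), the socle of $M$ is $S_i$, and
  $\ker\gamma_j=\im\beta_j$ for all $j$. Consider a module $E\supset M$ with
  $E/M\simeq S_j$, and choose $x\in E_j\setminus M_j$. Then $\beta_j(x)$ lies
  in $M_\out$ and is killed by $\gamma_j$. So it equals $\beta_j(x')$ for some
  $x'\in M_j$, and $x-x'$ splits the extension. Thus $\Ext^1(S_j,M)=0$ for all
  $j$.

  Let $J_m$ be the quotient of $J$ by the paths of length at least $m$. For
  all large $m$, we have shown that $M$ is the injective hull of $S_i$ over
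  $J_m$. Hence $M_i$ is the dual of $1_iJ_m1_i$. As $J$ is the inverse limit
  of the $J_m$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
  The first assertion follows from Theorem \ref{main}(i). For the converse,
  apply Theorem \ref{main}(i) to the variable of Lemma \ref{injective}.
\end{proof}

\section{Acyclic cluster algebras}

\subsection{The cluster category}

In this section, $Q$ is mutation equivalent to an acyclic quiver. Let $H$ be
the path algebra of the latter, $\{v_1,\ldots,v_n\}$ its cluster, $\tau$ the
Auslander--Reiten translate and $\langle\ ,\ \rangle$ the Euler form. Inside
the Euler form, a module stands for its dimension vector. Unadorned $\Hom$ and
$\Ext^1$ are taken over $H$.

The cluster category $\Cat$ is the orbit category of $D^b(H)$ under
$\tau^{-1}[1]$. Its indecomposable rigid objects correspond to the cluster
variables \cite{CK}. The shifted projective $P_k[1]$ gives $v_k$, and an
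indecomposable rigid $H$-module $N$ gives
\begin{equation}\label{cc}
  \sum_e\chi(\Gr_e(N))\prod_k
  v_k^{-\langle e,\eps_k\rangle-\langle\eps_k,N-e\rangle}.
\end{equation}
Here $\chi(\Gr_e(N))>0$ whenever $\Gr_e(N)$ is not empty \cite{Qin}.

Let $T$ and $N$ be the objects corresponding to $u_i$ and to $w\notin C$, and
let $M=M(w)$. By \cite{BIRS,Pla}, the space $M_i$ is $\Ext^1_\Cat(T,N)$, and
$\cyc_i(M)$ is the image of $\rad\End_\Cat(T)$. Depending on conventions, one
may have to dualize. This affects neither $\kappa_i$ nor $\max(s_i,t_i)$.

Assume, until Theorem \ref{acyclic}, that $T$ is a regular $H$-module. Put
$X=\tau^{-1}T$, again a regular rigid module, and let $z$ be the dimension
vector of $T\oplus X$. The spaces
\[
  \Hom_\Cat(T,Y)=\bigoplus_{m\in\ZZ}\Hom_{D^b(H)}(\tau^{-m}T[m],Y)
\]
are graded by $m$. We have $\End_\Cat(T)=\CC\oplus\Ext^1(T,X)$. The second
summand is the radical, and it lowers $m$ by one.

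\begin{lemma}\label{tropical}
  If $N=P_k[1]$, then $\cyc_i(M)=0$. If $N$ is an $H$-module, then
  \[
    d_i(w)=\max_{L\subseteq N}\,\langle z,L\rangle-\langle T,N\rangle ,
  \]
  where $L$ runs over the submodules of $N$.
\end{lemma}
\begin{proof}
  A regular module has no nonzero map to a projective one. So
  $\Ext^1_\Cat(T,P_k[1])$ is concentrated in degree $m=1$, and the radical
  acts on it as zero. This space is $\Ext^1(X,P_k)$, which is dual to
  $\Hom(P_k,T)=T_k$. By Theorem \ref{main}(i), we get $d_i(v_k)=\dim T_k$ if
  $v_k\notin C$. If $v_k\in C$, both numbers vanish.

  On subtraction-free expressions in $u_1,\ldots,u_n$, the order of the pole
  along $u_i=0$ turns products into sums and sums into maxima. So (\ref{cc})
  gives
  \[
    d_i(w)=\max_{L\subseteq N}\big(-\langle L,T\rangle-\langle T,N/L\rangle\big).
  \]
  It remains to use $-\langle L,T\rangle=\langle X,L\rangle$.
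\end{proof}

This formula is of the same kind as the description of the duality pairing in
\cite{Fei}. Our task is to compare it with $\kappa_i(M)$.

\subsection{General extensions}

We use two results of Schofield \cite[Theorems 3.3 and 5.4]{Sch}.
\begin{itemize}
\item[(S1)] If $\Ext^1(K,I)=0$, then every module with the dimension vector of
  $K\oplus I$ has a submodule with the dimension vector of $K$.
\item[(S2)] If $N$ is rigid, then the minimum of $\dim\Hom(Z',N)$ over the
  modules $Z'$ of dimension vector $z$ is
  $\max_{L\subseteq N}\langle z,L\rangle$.
\end{itemize}
For $c\in\Ext^1(T,X)$, let $0\to X\to Z_c\to T\to0$ be the corresponding
extension. The modules $Z_c$ are not general among those of dimension vector
$z$, since $\Ext^1(X,T)\ne0$. The next lemma adapts Schofield's method to this
smaller family.

\begin{lemma}\label{extension}
  Let $N$ be a rigid $H$-module. There is a $c\in\Ext^1(T,X)$ for which one of
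  the following holds:
  \begin{itemize}
  \item[\textup{(a)}] every morphism $Z_c\to N$ vanishes on $X$;
  \item[\textup{(b)}] $\dim\Hom(Z_c,N)=\max_{L\subseteq N}\langle z,L\rangle$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Suppose that (a) holds for no $c$. Represent $\Ext^1(T,X)$ by a linear space
  of cocycles, so that all $Z_c$ have the same underlying spaces. Over the
  open set of those $c$ for which $\dim\Hom(Z_c,N)$ is minimal, the pairs
  $(c,f)$ with $f\in\Hom(Z_c,N)$ form a vector bundle. Choose a point $(c,f)$
  of this bundle at which $f$ has maximal rank at every vertex and
  $f(X)\ne0$. This is possible because both conditions are open and nonempty.
  Write $Z=Z_c$, and let $K$, $I$, $R$ be the kernel, the image and the
  cokernel of $f$.

  A tangent vector $(c',f')$ to the bundle satisfies
  \begin{equation}\label{tangent}
    f\,c'_a=N_af'-f'Z_a\qquad\text{for every arrow }a .
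  \end{equation}
  It also satisfies $f'(K)\subseteq I$, because the rank of $f$ is maximal.
  Taking $c'=0$, we see that
  \begin{equation}\label{first}
    \text{the natural map }\Hom(Z,N)\to\Hom(K,R)\text{ is zero.}
  \end{equation}
  Every $c'$ occurs in some tangent vector. Restricting (\ref{tangent}) to $K$
  shows that the cocycle $fc'|_K$ is the coboundary of $f'|_K\colon K\to I$.
  Therefore
  \begin{equation}\label{second}
    \text{the composite }\Ext^1(T,X)\to\Ext^1(Z,Z)\to\Ext^1(K,I)\text{ is zero.}
  \end{equation}

  We claim that $\Ext^1(K,I)=0$. As $T$ and $X$ are rigid, the cokernel of the
  first map in (\ref{second}) is $\Ext^1(X,T)$. This space is dual to
  $\End(T)$, so it has dimension one. The second map is onto, since $H$ is
  hereditary. If the claim fails, then the surjections from $\Ext^1(Z,Z)$ to
  $\Ext^1(X,T)$ and to $\Ext^1(K,I)$ have the same kernel. By the
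  Auslander--Reiten formula, the morphism
  \[
    \omega\colon Z\to T=\tau X\to\tau Z
  \]
  then factors as $Z\to I\to\tau K\to\tau Z$, where the outer maps are the
  natural ones. The functor $\tau$ preserves injections. So
  $K\subseteq\ker\omega=X$ and $\tau X=\im\omega\subseteq\tau K$, whence
  $\tau K=\tau X$. It follows that $X\simeq\tau^{-1}\tau K$ is isomorphic to a
  direct summand of $K$. Thus $K=X$, which contradicts $f(X)\ne0$. The claim
  is proved.

  We also have $\Ext^1(I,N)=0$, this space being a quotient of $\Ext^1(N,N)$.
  Consequently both maps $\Hom(Z,N)\to\Hom(K,N)\to\Hom(K,R)$ are onto, and
  \[
    \Ext^1(Z,N)\simeq\Ext^1(K,N)\simeq\Ext^1(K,R).
  \]
  By (\ref{first}) we get $\Hom(K,R)=0$, so that
  $\dim\Ext^1(Z,N)=-\langle K,R\rangle$.

  Let $Z'$ be any module of dimension vector $z$. By the claim and (S1), it
  has a submodule $K'$ with the dimension vector of $K$. Since $\Ext^1(Z',N)$
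  maps onto $\Ext^1(K',R)$, its dimension is at least $-\langle K,R\rangle$.
  Hence $Z$ minimizes $\dim\Ext^1(Z',N)$, and therefore also
  $\dim\Hom(Z',N)$. Now (S2) gives (b).
\end{proof}

\begin{theorem}\label{acyclic}
  Suppose that $Q$ is mutation equivalent to an acyclic quiver. Then, for
  every cluster variable $w\notin C$ and every vertex $i$,
  \[
    d_i(w)=\kappa_i(M(w)).
  \]
  If $u_i$ and $w$ correspond to a regular $H$-module $T$ and to an $H$-module
  $N$, this reads
  \[
    d_i(w)=\dim\Ext^1(T,N)+\dim\Ext^1(N,T)-\max_c\,\rk c_N ,
  \]
  where $c_N\colon\Hom(\tau^{-1}T,N)\to\Ext^1(T,N)$ is the Yoneda product with
  $c\in\Ext^1(T,\tau^{-1}T)$.
\end{theorem}
\begin{proof}
  If $T$ is not a regular module, it is the image of a projective under a
  power of $\tau$ in $\Cat$. Then $\End_\Cat(T)=\CC$, and Theorem \ref{main}
  applies. By Lemma \ref{tropical}, Theorem \ref{main} also applies when $T$
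  is regular and $N=P_k[1]$.

  In the remaining case, $M_i=\Hom(X,N)\oplus\Ext^1(T,N)$, and the first
  summand is dual to $\Ext^1(N,T)$. An element $c$ of the radical acts by
  $c_N$ on the first summand and kills the second. So the two formulas agree.
  The exact sequence
  \[
    0\to\Hom(T,N)\to\Hom(Z_c,N)\to\Hom(X,N)\xrightarrow{\ c_N\ }\Ext^1(T,N)
  \]
  shows that the kernel of $c$ on $M_i$ has dimension
  $\dim\Hom(Z_c,N)-\langle T,N\rangle$.

  Take $c$ as in Lemma \ref{extension}. In case (b), this dimension is
  $d_i(w)$ by Lemma \ref{tropical}. In case (a), the map $c_N$ is injective,
  so the kernel of $c$ is $\Ext^1(T,N)$. This space is killed by the whole
  radical, so its dimension is at most $d_i(w)$ by Lemma \ref{lower}. In both
  cases $\kappa_i(M)\le d_i(w)$, and Lemma \ref{upper} gives equality.
\end{proof}

\section{Skew-symmetrizable matrices}

In this section, $(b_{ij})$ is any skew-symmetrizable matrix, and we use the
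notation of \S\ref{subsectionadapted}. The role of $n_i(M(w))$ is played by
$f_i(w)$; the two agree for quivers, by Proposition \ref{dwz}(1).

We use the theta functions $\vartheta_g=u^g\,\Theta_g(\hat y)$, for
$g\in\ZZ^n$, of \cite{GHKK}. The power series $\Theta_g$ has constant term $1$
and nonnegative coefficients. It equals $F_w$ when $g$ is the $g$-vector of a
cluster monomial $w$. Moreover, $\vartheta_g\vartheta_{g'}-\vartheta_{g+g'}$
is a nonnegative, possibly infinite, combination of the $y^e\vartheta_{g''}$.
See \cite[Theorems 1.13 and 4.9, Proposition 6.4]{GHKK}. In particular,
$\Theta_{g+g'}\le\Theta_g\Theta_{g'}$ coefficient by coefficient.

\begin{lemma}\label{theta}
  Suppose that $C$ is adapted to $(w,i)$, and let $a=\max(-g_i(w),0)$. Then
  $F_w\le(\Theta_{-\eps_i})^a$ coefficient by coefficient. Every nonconstant
  term of $F_w(y)$ is divisible by $y_i$.
\end{lemma}
\begin{proof}
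  We have $g(w)=-a\eps_i+g'$ with $g'\in\NN^n$, and $\Theta_{g'}=1$. This
  gives the inequality. A nonconstant term of $\Theta_{-\eps_i}$ comes from a
  broken line with at least one bend. The first bend takes place on a wall
  whose normal vector $\nu\in\NN^n$ pairs nontrivially with $-\eps_i$, so
  $\nu_i>0$. It multiplies the attached monomial by a positive power of
  $\hat y^\nu$, and later bends do not lower the degree in $y_i$. So the last
  assertion holds for $\Theta_{-\eps_i}$, and hence for $F_w$.
\end{proof}

\begin{theorem}\label{symmetrizable}
  Consider a skew-symmetrizable cluster algebra, a cluster $C$ and an index
  $i$.
  \begin{itemize}
  \item[\textup{(i)}] For a cluster variable $w\ne u_i$, we have
    $d_i(w)\le f_i(w)$. Equality holds if and only if $g_i(w)=-f_i(w)$ with
    respect to some cluster $i$-equivalent to $C$.
  \item[\textup{(ii)}] Suppose that a cluster variable $w^+$ has $g$-vector
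    $-\eps_i$, and put $\ell=f_i(w^+)$. Then $f_i(w)\le\ell\,d_i(w)$ for all
    cluster variables $w\ne u_i$. We have $d_i(w)=f_i(w)$ for all of them if
    and only if $\ell=1$.
  \end{itemize}
\end{theorem}
\begin{proof}
  (i) We may assume that $C$ is adapted to $(w,i)$. Put $d=d_i(w)\ge0$, and
  let $p\ne0$ be the coefficient of $u_i^{-d}$ in (\ref{separation}). Since
  $w$ is also a Laurent polynomial in the cluster mutated at $i$, the $d$-th
  power of the exchange binomial of $u_i$ divides $p$. The two terms of this
  binomial have degrees $0$ and $1$ in $y_i$. So the extreme degrees of $p$ in
  $y_i$ differ by at least $d$. They lie between $0$ and $f_i(w)$, whence
  $d\le f_i(w)$.

  If $d=f_i(w)$, then $p$ has a term of degree $0$ in $y_i$. By Lemma
  \ref{theta}, the only such term of $w$ is $u^{g(w)}$, so $g_i(w)=-d$. The
  converse follows from (\ref{dg}) and Proposition \ref{known}(1).

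  (ii) By Proposition \ref{known}, we have $g(w^+)=-\eps_i$ and
  $f_i(w^+)=\ell$ in every cluster $i$-equivalent to $C$. In one which is
  adapted to $(w,i)$, Lemma \ref{theta} gives $f_i(w)\le a\ell$. Also
  $a\le d_i(w)$, by (\ref{dg}) and Proposition \ref{known}(2). This proves the
  inequality, which gives $d_i(w)=f_i(w)$ when $\ell=1$. Conversely, if
  $d_i(w^+)=f_i(w^+)$, then (i) gives $\ell=-g_i(w^+)=1$.
\end{proof}

Thus, for a cluster with a reddening sequence, \cite[Conjecture 7.17]{FZ4} is
decided by computing $n$ integers.

\section{Two counterexamples}

\subsection{A loop at a puncture}

\begin{proposition}\label{notched}
  There is a quiver with five vertices, with a non-degenerate potential, for
  which $d_i(w)<\kappa_i(M(w))$ for some $w$ and $i$.
\end{proposition}
\begin{proof}
  Take an annulus with one puncture and one marked point on each boundary
  circle. Triangulate it by the loop at the puncture which separates the two
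  circles, labelled $0$, and by two arcs from the puncture to each of the
  other marked points. For $j=1,2$, the quiver has arrows $a_j\colon0\to j$,
  then $p_j,q_j\colon j\to j'$, and $b_j\colon j'\to0$. Put $c_j=b_jq_ja_j$.
  The potential
  \[
    W=b_1p_1a_1+b_2p_2a_2+c_1c_2
  \]
  is non-degenerate \cite{Lab}.

  Let $w$ correspond to the loop $0$ with both ends notched. By
  \cite[Definition 8.4 and Theorem 8.6]{FST}, the two differently tagged ends
  contribute $2$ to $d_0(w)$, and the coincidence of the underlying arcs
  contributes $-1$. So $d_0(w)=1$. This tagged arc is the tagged rotation of
  the loop, which is its shift in the cluster category \cite{BQ}. Hence
  $g(w)=-\eps_0$.

  Suppose that $\kappa_0(M(w))=1$. By Lemma \ref{injective}, the powers of one
  element of $\rad\Lambda_0$ then span $\Lambda_0$. But $c_1$ and $c_2$ are
  linearly independent modulo $\rad^2\Lambda_0$. Indeed, consider the
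  uniserial representation $0\to j\to j'\to0$ of dimension four given by
  $a_j,q_j,b_j$. It satisfies the relations. On it, $c_j$ is nonzero, whereas
  $c_{3-j}$ and $\rad^2\Lambda_0$ act as zero. Therefore $\kappa_0(M(w))\ge2$.
\end{proof}

\subsection{Arcs with the same denominator}

Consider a triangulated surface without punctures. Its cluster variables
$w_\rho$ correspond bijectively to the arcs $\rho$. We describe an arc by the
sequence of arcs of the triangulation which it crosses. If the arc $i$ of the
triangulation is a loop, its \textit{turn} is the sequence $(i,\ldots,i)$ of
arcs met by a path which circles the base point closely, from one end of $i$
to the other. For $\rho$ outside the triangulation, \cite[Theorem 8.6]{FST}
says that
\begin{equation}\label{fst}
  d_i(w_\rho)=\#\{\text{occurrences of $i$ in $\rho$}\}
  -\#\{\text{occurrences of the turn of $i$ in $\rho$}\}.
\end{equation}
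Turns are counted in both directions, and the last term is zero if $i$ is not
a loop.

\begin{theorem}\label{surface}
  \begin{itemize}
  \item[\textup{(i)}] There is a triangulated torus with three boundary
    components and no punctures, of rank $13$, with two cluster variables $w$
    and $w'$ such that $w^2$ and $w'$ have the same denominator.
  \item[\textup{(ii)}] There is a triangulated torus with four boundary
    components and no punctures, of rank $18$, with two distinct cluster
    variables which have the same denominator.
  \end{itemize}
\end{theorem}
\begin{proof}
  (i) Glue the following ten triangles, whose sides are listed
  counterclockwise, along the sides $1,\ldots,13$, so as to obtain an oriented
  surface $\Sigma$:
  \begin{gather*}
    (k,1,k'),\qquad(1,2,10),\qquad(3,9,2),\qquad(7,8,10),\\
    (3,4,7),\quad(4,5,6),\quad(5,6,*),\qquad
    (9,11,8),\quad(11,12,13),\quad(12,13,*).
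  \end{gather*}
  The sides $k$, $k'$ and $*$ stay on the boundary. There are four marked
  points: the corner $q$ between $k'$ and $k$, one point on each side $*$, and
  a point $p$ which carries the remaining $23$ corners. The Euler
  characteristic is $4-17+10=-3$. So $\Sigma$ is a torus with three boundary
  components.

  Circling $p$ from $k$ to $k'$, one meets the arcs
  \[
    \rho=(1,2,3,4,5,6,4,7,8\mid9,2,10,7\mid3,9,11,12,13,11,8,10,1).
  \]
  The two bars are for later reference. This sequence describes the arc from
  $q$ to $q$ which follows $k$ and $k'$. The loops of the triangulation are
  the arcs which occur twice in $\rho$. The turn of a loop is the part of
  $\rho$ from its first to its second occurrence. By (\ref{fst}), we have
  $d_i(w_\rho)=1$ for all $i$.

  The last three triangles form a digon with sides $8$ and $9$, which contains
  a boundary component. The arc $\rho$ crosses this digon twice, once on each
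  side of the hole. Replace the passage $(8\mid9)$ by a path with the same
  endpoints which runs parallel to the other passage. Do the same with
  $(7\mid3)$ in the digon with sides $3$ and $7$. This creates no
  self-crossing, and gives the following arc from $q$ to $q$:
  \begin{align*}
    \rho'=(&1,2,3,4,5,6,4,7,8,\ 11,13,12,11,\ 9,2,10,7,\\
    &4,6,5,4,\ 3,9,11,12,13,11,8,10,1).
  \end{align*}
  Each of the arcs $4$ and $11$ occurs four times in $\rho'$, and its turn
  occurs twice. Every other arc occurs twice. The turn of every other loop
  passes over a bar, so it does not occur in $\rho'$, where $8,9$ and $7,3$
  are never adjacent. By (\ref{fst}), we have $d_i(w_{\rho'})=2$ for all $i$.
  Take $w=w_\rho$ and $w'=w_{\rho'}$.

  (ii) Attach to $k$ a triangle with two boundary sides and a new vertex $r$.
  Attach to $k'$ a digon which contains a new boundary component with one
  marked point, and triangulate it by three arcs ending at that point. The
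  triangulation now has $18$ arcs. None of the five new ones is a loop, and
  the turns of the old ones are unchanged.

  Choose two points on $k$ and join both to $r$. Choose two points on $k'$ and
  join them to each other by a simple path around the new hole. We connect the
  points of $k$ to those of $k'$ inside $\Sigma$ in two ways. In the first, we
  use two parallel paths with crossing sequence $\rho$. In the second, we join
  the points nearer to $p$ by a path with crossing sequence $\rho'$, and the
  other two by a segment which cuts off the corner $q$.

  Each way gives an arc from $r$ to $r$. These arcs are distinct, since they
  cross the arc $1$ four times and twice respectively. By (\ref{fst}) and the
  counts made in (i), both have exponent $2$ at $1,\ldots,13,k,k'$, and
  exponent $1$ at the three remaining arcs.
\end{proof}

\end{document}
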